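\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{times,amsmath,amssymb,amsthm,cite,tcolorbox}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Short proofs for generalized regenerating codes\\ and node repair on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider node repair in storage systems whose helper nodes may send unequal amounts of data and may combine these data on the way to the failed node. Patra and Barg bounded the communication in this model, attained the bounds by stacking minimum storage regenerating codes, and showed that the cheapest repair uses equal downloads from a subset of the helpers. We give a short, self-contained proof of this result. Both lower bounds are read off from one count. They are attained by a single code, whose repair consists of interpolating a rational function. The optimality of equal downloads follows by writing down one convex combination, and it holds for every nondecreasing concave cost.

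We also show how the same arguments apply to repair in the presence of errors.
\end{abstract}

\section{Introduction}
A regenerating code spreads a file of $M$ symbols over $n$ nodes that hold $l$ symbols each. Any $k$ nodes determine the file, and a lost node can be rebuilt from messages sent by any $d$ other nodes, called helpers. If each message has $\beta$ symbols, the cutset bound of Dimakis et al.~\cite{Dimakis} states that
$$
M\le\sum_{i=0}^{k-1}\min\{l,(d-i)\beta\}.
$$

\subsection{Nonuniform download and repair on graphs}
When the nodes are the vertices of a graph, distant helpers are more expensive than near ones. One may therefore ask them for less data. One may also let a vertex combine the messages that pass through it, which is known as \emph{intermediate processing} (IP).

Wang et al.~\cite{Wang} studied both options for functional repair, using information flow graphs. IP for exact repair with equal downloads was developed in \cite{PB22}. Li et al.~\cite{Li} introduced a stacking construction for unequal downloads and stated that the associated linear program has a uniform optimal solution. Patra and Barg \cite{PB} brought these lines together. They also supplied a proof of the statement of \cite{Li}, noting that none seemed to have been published. Our references to \cite{Li} follow their account.

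\subsection{Generalized regenerating codes}
We work in the model of \cite{PB}, over a finite field $F$ of size $q$.

\begin{definition}
Let $1\le k\le d<n$, and let $\cB=(\beta_1\le\dots\le\beta_d)$ be nonnegative integers. An $[n,k,d,l,\cB,M]$ \emph{generalized regenerating code} (GRC) maps a file in $F^M$ to node contents $W_1,\dots,W_n\in F^l$ so that
\begin{enumerate}
\item any $k$ of the $W_i$ determine the file;
\item for every node $f$, every set $D$ of $d$ other nodes, and every bijection $\tau:D\to[d]$, there are messages $S_h\in F^{\beta_{\tau(h)}}$, $h\in D$, each a function of the corresponding $W_h$, that together determine $W_f$.
\end{enumerate}
The code is \emph{linear} if the encoding, the messages, and the recovery of $W_f$ are linear maps.
\end{definition}

The file is uniformly distributed, and the entropy $H$ is taken to the base $q$. We write $S_A=(S_h)_{h\in A}$, denote by $\Delta_r(\beta)$ the sum of the $r$ smallest entries of a vector $\beta$, and put
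$$
m_i=\min\{l,\Delta_{d-i}(\cB)\},\qquad 0\le i\le k-1.
$$
The \emph{minimum storage} (MSR) point is given by $l=\Delta_{d-k+1}(\cB)$ and $M=kl$. At this point every $m_i$ equals $l$.

\subsection{Overview of the results}
The main result of \cite{PB} is spread over several statements: two lower bounds, their attainment at the MSR point, and the resulting optimal choice of downloads. Sections~\ref{sec:bounds}--\ref{sec:opt} prove all of them, with no outside input beyond polynomial interpolation and basic properties of entropy.

In Section~\ref{sec:bounds} we prove the cutset bound and the IP bound \cite[Thms.~II.1, III.1]{PB}. The underlying cut is the classical one \cite{Dimakis,Shah}, whose nonuniform version appears in \cite[Lemma~2]{Wang}. The saving here is one of length: a single count replaces two entropy calculations.

In Section~\ref{sec:codes} we attain the bounds \cite[Props.~II.2, II.3, Thm.~III.4]{PB}. The proof in \cite{PB} takes up to $d-k+1$ different MSR codes as given. We instead use one code and prove its repair property directly. Up to a rescaling of symbols, it is the code of Ye and Barg \cite[Secs.~IV, V]{YB}, who repair it in blocks of equal size by elimination in the parity-check equations. We use blocks of unequal size and partial fractions, a device familiar from cross-subspace alignment \cite{JSJ}. The stacked version is recovered as well.

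In Section~\ref{sec:opt} we find the optimal downloads \cite[Thm.~IV.1, Cor.~IV.2]{PB}, and this is where the gain is largest. The appendix of \cite{PB} restricts the shape of an optimal solution and then compares it with a uniform one of smaller degree, under a divisibility assumption. We observe that the telescoping identity behind stacking already places a convex combination of uniform schemes below every feasible scheme. No further argument is needed.

Section~\ref{sec:errors}, on which nothing else depends, treats repair with errors.

\section{Lower Bounds}\label{sec:bounds}

\begin{lemma}\label{lem:word}
The contents of any $j\le k$ nodes of a GRC are a function of a word of $m_0+\dots+m_{j-1}$ symbols.
\end{lemma}
\begin{proof}
Describe the nodes one at a time, and suppose that $i$ of them have been described. The next node is determined by its own $l$ symbols. Alternatively, repair it from a helper set that includes the $i$ earlier nodes, assigning to them the $i$ largest downloads. Their messages are already known, and the other messages have $\Delta_{d-i}(\cB)$ symbols in total. Append the shorter of these two descriptions to the word.
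\end{proof}

\begin{theorem}\label{thm:bounds}
{\rm (a) (Cutset bound)} Every $[n,k,d,l,\cB,M]$ GRC satisfies
\begin{equation}\label{eq:cut}
M\le\sum_{i=0}^{k-1}m_i.
\end{equation}
{\rm (b) (IP bound)} Consider a repair of $f$ from $D$, and let $E\subseteq D$, $|E|\ge d-k+1$. If a random variable $R$ together with $S_{D\setminus E}$ determines $W_f$, then
\begin{equation}\label{eq:IP}
H(R)\ge M-\sum_{i=0}^{k-2}m_i.
\end{equation}
In particular, $H(R)\ge l$ at the MSR point.
\end{theorem}
\begin{proof}
Part (a) is the lemma for $j=k$. For (b), apply the lemma to $k-1$ helpers that include all of $D\setminus E$. The resulting word and $R$ also determine $W_f$, hence $k$ nodes, hence the file. Thus $M\le H(R)+m_0+\dots+m_{k-2}$.
\end{proof}

Entropy is subadditive, so the same proof applies if $l$ and the $\beta_i$ bound the entropies of the contents and messages rather than their lengths.

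\section{Codes That Attain the Bounds}\label{sec:codes}

\subsection{Level sets}
We cut a download vector into its level sets. The second relation below is the node size calculation of \cite[Prop.~II.3]{PB}. We write $\one_X$ for the indicator vector of $X$ and compare vectors coordinatewise.

\begin{lemma}\label{lem:levels}
Let $0=\beta_0\le\beta_1\le\dots\le\beta_d$ be real numbers and $\beta=(\beta_1,\dots,\beta_d)$. For $1\le j\le d-k+1$ put $X_j=\{j,\dots,d\}$ and $w_j=\beta_j-\beta_{j-1}$. Then
\begin{equation}\label{eq:levels}
\sum_j w_j\one_{X_j}\le\beta,\qquad \sum_j w_j\,(|X_j|-k+1)=\Delta_{d-k+1}(\beta).
\end{equation}
\end{lemma}
\begin{proof}
Coordinate $h$ of the first sum telescopes to $\beta_{\min\{h,d-k+1\}}$. For the second relation, add the first $d-k+1$ coordinates. The set $X_j$ contains $|X_j|-k+1$ of them.
\end{proof}

\subsection{Code construction}
\begin{tcolorbox}[sharp corners=all,colback=white!95!black]
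\begin{construction}\label{con}
Let $s\ge1$ and $q\ge sn$, and fix distinct elements $\lambda_{i,u}\in F$ for $i\in[n]$, $u\in[s]$. The file is a list of polynomials $P_a\in F[x]$ of degree less than $k$, indexed by $a\in[s]^n$. Node $i$ stores the values $P_a(\lambda_{i,a_i})$ for all $a$.
\end{construction}
\end{tcolorbox}

Here $l=s^n$ and $M=kl$, and any $k$ nodes recover the file by interpolation.

To repair node $f$, split $[s]^n$ into $s^{n-1}$ \emph{lines}, on each of which only the coordinate $a_f$ varies. Fix a line, and call its polynomials $P_1,\dots,P_s$ according to the value of $a_f$. A helper $h$ stores the values of all of them at the same point $\lambda_h:=\lambda_{h,a_h}$. Node $f$ needs the values $P_u(\mu_u)$, where $\mu_u:=\lambda_{f,u}$.

\begin{lemma}\label{lem:block}
Let $U\subseteq[s]$ be nonempty. The values $P_u(\mu_u)$, $u\in U$, can be recovered linearly from any $|U|+k-1$ helpers, each of which sends one symbol.
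\end{lemma}
\begin{proof}
Helper $h$ sends $g(\lambda_h)$, where
$$
g(x)=\sum_{u\in U}\frac{P_u(x)}{x-\mu_u}.
$$
The polynomial $g(x)\prod_{u\in U}(x-\mu_u)$ has degree less than $|U|+k-1$, so these symbols determine $g$. The residue of $g$ at $\mu_u$ is $P_u(\mu_u)$.
\end{proof}

\subsection{Attaining the bounds}
\begin{theorem}\label{thm:attain}
{\rm (a) (One code)} Let $k\le d<n$, and let $b=(b_1\le\dots\le b_d)$ be any nonnegative integers with $\Delta_{d-k+1}(b)=s$. Construction~\ref{con} is a linear GRC at the MSR point for $\cB=s^{n-1}b$.

{\rm (b) (Stacking)} Let $\cB$ be arbitrary, with increments $w_j$ as in Lemma~\ref{lem:levels}. For each $w_j>0$, take an MSR code with parameters $n,k$, repair degree $d-j+1$, and uniform download $w_j$. Storing these codes side by side gives a GRC at the MSR point for $\cB$.

{\rm (c) (IP repair)} In a linear GRC, any set $E$ of helpers can replace its messages by one vector in $F^l$.

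Consequently, the codes in {\rm (a)} and {\rm (b)} meet \eqref{eq:cut} with equality, and the linear ones also meet \eqref{eq:IP} with equality.
\end{theorem}
\begin{proof}
Identify the helpers with $[d]$ by means of $\tau$.

(a) Apply Lemma~\ref{lem:levels} to $b$. By the second relation in \eqref{eq:levels}, we can partition $[s]$ into blocks, with $w_j$ blocks of size $|X_j|-k+1$ for each $j$. On every line, recover each such block from the helpers in $X_j$ by Lemma~\ref{lem:block}. By the first relation, helper $h$ sends at most $b_h$ symbols per line. Finally, $\Delta_{d-k+1}(\cB)=s^n=l$.

(b) The $j$th code has node size $w_j(|X_j|-k+1)$. Repair it from $X_j$. The relations \eqref{eq:levels} for $\cB$ give the required downloads and node size.

(c) Write $W_f=\sum_{h\in D}L_hS_h$ with fixed matrices $L_h$. The set $E$ sends $R=\sum_{h\in E}L_hS_h$.

At the MSR point, the right-hand sides of \eqref{eq:cut} and \eqref{eq:IP} are $kl$ and $l$, which gives the last claim.
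\end{proof}

\begin{example}
Let $k=2$, $d=4$, and $b=(1,2,3,3)$, so that $s=6$. Every line splits into blocks of sizes $3,2,1$. They are recovered from the helper sets $\{1,2,3,4\}$, $\{2,3,4\}$, and $\{3,4\}$, respectively. The same stored data also support $b=(2,2,2,2)$ and, with $d=3$, $b=(3,3,3)$.
\end{example}

\begin{remark}
Part (b) is the statement of \cite{PB} and, as there, presupposes that the component codes exist. Part (a) needs no such assumption and realizes every profile $b$ with $\Delta_{d-k+1}(b)>0$ after scaling. Some scaling is unavoidable, because linear MSR codes of high rate with $d=n-1$ have exponentially large node size \cite{AG}.
\end{remark}

\section{Optimizing the Downloads}\label{sec:opt}
Fix $f$, let $M=kl$, and let each of the other $n-1$ nodes send $\beta_h\ge0$ symbols, where zero means that the node is not contacted. The contents of any $k-1$ of these nodes, together with the messages of the remaining $n-k$, determine the file. Those messages therefore have at least $l$ symbols, and so $\beta$ lies in
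$$
\Pi=\{\beta\in\mathbb R_{\ge0}^{n-1}:\ \Delta_{n-k}(\beta)\ge l\}.
$$
For a set $X$ of at least $k$ surviving nodes, the \emph{uniform scheme} on $X$ is the vector
$$
\beta^X=\frac{l}{|X|-k+1}\,\one_X .
$$
It belongs to $\Pi$, and its entries are at most $l$.

\subsection{Uniform download is optimal}
\begin{theorem}\label{thm:opt}
Every concave, coordinatewise nondecreasing function $\Phi$ on $\mathbb R_{\ge0}^{n-1}$ attains its minimum over $\Pi$ at a uniform scheme.

In particular, given costs $\gamma_1\ge\dots\ge\gamma_{n-1}\ge0$, the minimum of $\sum_h\gamma_h\beta_h$ over $\Pi\cap[0,l]^{n-1}$ is attained, for some $k\le d\le n-1$, by the vector whose last $d$ entries equal $l/(d-k+1)$ and whose other entries are zero.
\end{theorem}
\begin{proof}
Let $\beta\in\Pi$ and $\Delta=\Delta_{n-k}(\beta)\ge l$. Order the nodes by their downloads and apply Lemma~\ref{lem:levels} with $d=n-1$. The numbers $p_j=w_j(|X_j|-k+1)/\Delta$ are nonnegative and add to one, and
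$$
\sum_jp_j\beta^{X_j}=\frac l\Delta\sum_jw_j\one_{X_j}\le\beta .
$$
Hence $\Phi(\beta)\ge\sum_jp_j\Phi(\beta^{X_j})\ge\min_X\Phi(\beta^X)$. For a linear cost, the best set $X$ of size $d$ consists of the $d$ cheapest nodes.
\end{proof}

The second statement is \cite[Thm.~IV.1]{PB}, attributed there to \cite{Li}.

\subsection{Repair on a graph}
Let $T$ be a spanning tree of the storage graph, rooted at $f$. Let $T_h$ consist of $h$ and its descendants, and write $\beta(T_h)=\sum_{i\in T_h}\beta_i$. With a linear code, vertex $h$ sends to its parent either all the messages from $T_h$ or their combination from Theorem~\ref{thm:attain}(c), whichever is shorter. It can compute this combination from what its children send. The total traffic is
$$
\Lambda_T(\beta)=\sum_{h\ne f}\min\{l,\beta(T_h)\}.
$$

\begin{corollary}\label{cor:tree}
We have
$$
\min_{\beta\in\Pi}\Lambda_T(\beta)=\min_D\ \frac{l}{|D|-k+1}\sum_{h\in D}\min\{|T_h\cap D|,\ |D|-k+1\},
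$$
where $D$ ranges over the sets of at least $k$ helpers for which $D\cup\{f\}$ forms a subtree of $T$. Construction~\ref{con} with $s=\operatorname{lcm}(1,\dots,n-k)$ attains this value for all $f$ and $T$.
\end{corollary}
\begin{proof}
The function $\Lambda_T$ is concave and nondecreasing, so some $\beta^X$ minimizes it. If a node $h\in X$ has its parent outside $X\cup\{f\}$, replace $h$ by that parent. This lowers $\beta^X(T_h)$ and changes no other subtree sum. Each step lowers the total depth of $X$, so we arrive at a set $D$ as in the statement, and the expression on the right is $\Lambda_T(\beta^D)$. To attain it, use Theorem~\ref{thm:attain}(a) with $d=|D|$ and all $b_h=s/(d-k+1)$.
\end{proof}

The scheme of \cite{PB} combines messages only at vertices with at least $d-k+1$ descendants. Its traffic is never less than $\Lambda_T(\beta)$, and it equals $\Lambda_T(\beta^D)$ for uniform download from $D$. Minimizing over $T$ therefore gives \cite[Cor.~IV.2]{PB}.

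\section{Repair with Errors}\label{sec:errors}

\subsection{A lower bound}
Singleton's puncturing argument extends the IP bound to the case of errors.

\begin{corollary}\label{cor:err}
In Theorem~\ref{thm:bounds}(b), let $R$ be a word of $c$ symbols, and let the right-hand side of \eqref{eq:IP} be positive. If $W_f$ can be recovered despite any $e$ errors in $R$, then
$$
c\ge M-\sum_{i=0}^{k-2}m_i+2e.
$$
\end{corollary}
\begin{proof}
Delete $\min\{c,2e\}$ fixed coordinates of $R$ to obtain $R'$. If two files give the same $R'$ and $S_{D\setminus E}$, then some word is within distance $e$ of both values of $R$, so they give the same $W_f$. Thus \eqref{eq:IP} applies to $R'$, whose length is $\max\{c-2e,0\}$.
\end{proof}

When $e$ is the sum of the $t$ largest downloads, this is the inequality of \cite[Thm.~VI.3]{PB}. It is derived there from the network Singleton bound \cite{YC}, which assumes that errors can occur on any link. The theorem is stated, however, for an adversary who alters only the stored contents of $t$ helpers. In that model the inequality can fail if intermediate nodes are allowed to decode.

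\begin{example}
Take a $[6,3]$ Reed--Solomon code with $d=5$, $l=1$, all $\beta_i=1$, and $t=1$. Let $E=D$, a set of size $d-k+1+2t$, and suppose that all traffic reaches $f$ through one helper. This helper collects five symbols, corrects one error, and sends the single symbol $W_f$. The inequality would require three symbols.
\end{example}

\subsection{Error correction with IP}
The code of Ye and Barg is known to tolerate corrupted helpers \cite[Sec.~IV]{YB}. To keep this property under IP, it suffices to forward a syndrome.

\begin{proposition}
Let $r=d-k-2t+1\ge1$, and let $b=(b_1\le\dots\le b_d)$ be nonnegative integers with $\Delta_r(b)=s$. Every node of Construction~\ref{con} can be repaired with downloads $s^{n-1}b$ even if the contents of $t$ helpers are corrupted. Moreover, any set of helpers can combine its messages linearly into $l+2ts^{n-1}b_r$ symbols.
\end{proposition}
\begin{proof}
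Partition $[s]$ as in Theorem~\ref{thm:attain}(a), with $k+2t$ in place of $k$. There are $\sum_jw_j=b_r$ blocks $U$, each served by a set $X$ of $|U|+k-1+2t$ helpers. By the proof of Lemma~\ref{lem:block}, the vector $y=(g(\lambda_h))_{h\in X}$ lies in a generalized Reed--Solomon code of distance $2t+1$. Let $Q$ be its parity-check matrix, with $2t$ rows, and let $L$ be a matrix that maps $y$ to the required residues.

The helpers produce $y'=y+z$, where $z$ has weight at most $t$. The pair $(Ly',Qy')$ has $|U|+2t$ symbols and is a sum of contributions of single helpers, so any set of helpers can send its partial sum. Node $f$ finds $z$ from $Qy'=Qz$ and outputs $Ly'-Lz$. Summing over blocks and lines gives the stated length.
\end{proof}

For uniform download $\beta$, the combined message has $l+2t\beta$ symbols. The construction with Gabidulin codes in \cite[Sec.~VI-C]{PB} protects the systematic nodes and lowers the rate. Here all nodes are protected and the rate remains $k/n$.

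\section{Concluding Remarks}
(1) The two relations \eqref{eq:levels} serve two purposes. With integer weights, they tell each helper which blocks to work on. With normalized weights, they show that no download vector costs less than the best uniform one.

(2) Construction~\ref{con} was chosen for the brevity of its analysis. Its node size and field size can be much larger than those of a stack of well-chosen components, and we do not address how small they can be made.

\end{document}
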